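\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Spectral data on a hypersurface]{A short proof that spectral data on a hypersurface determine a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a hypersurface $\Sigma$ cut a closed connected Riemannian manifold into two parts. Krupchyk, Kurylev and Lassas proved that the manifold is determined by the eigenvalues of its Laplacian and the Cauchy data of the eigenfunctions on $\Sigma$. They also proved that the Dirichlet data suffice if $\Sigma$ has two pieces and five associated spectra are pairwise disjoint. We give short proofs of both theorems, by showing that the unitary operator which matches the eigenfunctions of two manifolds with equal data is multiplicative. The only deep result used is Tataru's unique continuation theorem. In the second theorem, only two of the five spectra have to be disjoint.
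\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the recovery of a closed Riemannian manifold from spectral information collected on a hypersurface. Questions of this kind go back to Kac's problem of hearing the shape of a drum \cite{Kac}. The eigenvalues of the Laplacian alone are not enough, as is shown by the flat tori of Milnor \cite{Mil} and the plane domains of Gordon, Webb and Wolpert \cite{GWW}.

On a manifold with boundary, the missing information is supplied by the boundary values of the eigenfunctions. This is Gel'fand's problem. It was solved by the boundary control method of Belishev and Kurylev \cite{Bel87,BK}, combined with Tataru's unique continuation theorem \cite{Tat}; see the monograph \cite{KKL}. On a closed manifold one may prescribe the eigenfunctions on an open set instead; see \cite{HLOS,BKL}, and \cite{Yli} for recent developments. Krupchyk, Kurylev and Lassas \cite{KrKL} showed that a hypersurface is already sufficient. Our purpose is to simplify the proofs of their two theorems.

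Let $(M,g)$ be a smooth closed connected Riemannian manifold. Let $S\subset M$ be an open set with smooth boundary $\Sigma\neq\emptyset$, so that
\[
M_-=\overline S,\qquad M_+=M\setminus S
\]
are compact manifolds with common boundary $\Sigma$. None of $M_\pm$, $\Sigma$ has to be connected. Let $\nu$ be the unit normal to $\Sigma$ pointing into $S$. Denote by $\lambda_j$ the eigenvalues of $-\Delta_g$, repeated according to multiplicity, and by $\phi_j$ a corresponding orthonormal basis of eigenfunctions. The \emph{Cauchy spectral data} are
\[
\{\Sigma,\ (\lambda_j,\ \phi_j|_\Sigma,\ \p_\nu\phi_j|_\Sigma)_{j=1}^\infty\}.
\]
Let $(\wt M,\wt g,\wt S)$ be a second such triple, with $\p\wt S$ identified with $\Sigma$ by a diffeomorphism. Objects on $\wt M$ carry a tilde, except that we write $\p_\nu$ on both manifolds. The metrics induced on $\Sigma$ are not assumed to agree. The first result is \cite[Theorem 1.1]{KrKL}.

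\begin{thm}\label{thm1}
If the Cauchy spectral data of $M$ and $\wt M$ coincide, then there is an isometry $F:\wt M\to M$ such that $F|_\Sigma=\mathrm{id}$ and $\wt\phi_j=\phi_j\circ F$ for all $j$.
\end{thm}

The second result uses only the \emph{Dirichlet spectral data}
\[
\{\Sigma,\ (\lambda_j,\ \phi_j|_\Sigma)_{j=1}^\infty\}.
\]
Here $S=S_1\cup S_2$, where $S_1,S_2$ are non-empty open sets with disjoint closures, and likewise $\wt S=\wt S_1\cup\wt S_2$, with $\p S_i=\p\wt S_i=\Sigma_i$. We write $\sigma(N)$ for the Dirichlet spectrum of a domain $N$.

\begin{thm}\label{thm2}
Assume that
\begin{equation}\label{disjoint}
\sigma(M\setminus S_1)\cap\sigma(M\setminus S)=\emptyset,
\end{equation}
and that the same holds for $\wt M$. If the Dirichlet spectral data of $M$ and $\wt M$ coincide, then the conclusion of Theorem \ref{thm1} holds.
\end{thm}

This contains \cite[Theorem 1.2]{KrKL}, where the five spectra $\sigma(S_i)$, $\sigma(M\setminus S_i)$, $i=1,2$, and $\sigma(M\setminus S)$ are assumed pairwise disjoint. If $M$ satisfies that stronger condition, no spectral condition on $\wt M$ is needed; see Remark \ref{onesided}.

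The only other proofs known to us are those of \cite{KrKL}. There, Theorem \ref{thm1} is reduced to Gel'fand's problem on $M_\pm$ by means of heat kernel asymptotics, layer potentials, a parametrix for large spectral parameter and Neumann-to-Dirichlet maps. Theorem \ref{thm2} is reduced to it through controllability of a transmission problem, a max-min principle for generalized sources and energy fluxes. In both cases the solution of the boundary problem is then quoted from \cite{KKL}.

We need neither these reductions nor the solution of Gel'fand's problem. We consider the unitary operator $U$ given by $U\phi_j=\wt\phi_j$. Tataru's theorem, on which the results quoted from \cite{KKL} also rest, shows that $U$ respects multiplication by the distances to subsets of $\Sigma$. These distances locate a point once we know on which side of $\Sigma$ it lies. Hence it remains to find the image of a single function, the characteristic function of $S$, and this takes one application of Green's formula.

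Several ingredients are borrowed. Detecting the support of a function by waves is the basic step of the boundary control method \cite{Bel87,BK,KKL}, and labelling points by their distances to the boundary is due to Kurylev \cite{Kur}. Lemma \ref{criterion} adapts the algebraic version of the method, due to Belishev \cite{Bel09} and Belishev and Demchenko \cite{BD}, in which distance functions generate the algebra of continuous functions on a manifold with boundary. Isometries are obtained from intertwining operators, under a positivity assumption, in \cite{ABE}. The idea of comparing the cuts along $\Sigma_1$ and along $\Sigma$ is taken from \cite{KrKL}. Our contribution is the direct treatment of the two sides of $\Sigma$ in Sections \ref{sec_cauchy} and \ref{sec_dirichlet}.

Section \ref{sec_aux} gives a criterion for $U$ to come from an isometry. We verify it for Cauchy data in Section \ref{sec_cauchy} and for Dirichlet data in Section \ref{sec_dirichlet}. Section \ref{sec_remarks} discusses the spectral condition.

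\section{Auxiliary results}\label{sec_aux}

We write $(\cdot,\cdot)$ for the $L^2$ inner product, $dS_g$ for the surface measure on $\Sigma$, and $\chi_E$ for the characteristic function of a set $E$. Functions on $E$ are extended by zero, so that $L^2(E)\subset L^2(M)$.

\subsection{The intertwining operator}
From now on the Dirichlet spectral data of $M$ and $\wt M$ coincide. Define the unitary operator
\[
U:L^2(M)\to L^2(\wt M),\qquad U\phi_j=\wt\phi_j .
\]

\begin{lem}\label{basic}
The operator $U$ maps $H^1(M)$ onto $H^1(\wt M)$ and $C^\infty(M)$ onto $C^\infty(\wt M)$. It satisfies $U\Delta_g=\Delta_{\wt g}U$, $U1=1$, and
\begin{equation}\label{form}
(\nabla Uu,\nabla Uv)=(\nabla u,\nabla v),\qquad (Uu)|_\Sigma=u|_\Sigma,\qquad u,v\in H^1(M).
\end{equation}
If the Cauchy spectral data coincide, then also $\p_\nu(Uu)|_\Sigma=\p_\nu u|_\Sigma$ for $u\in C^\infty(M)$.
\end{lem}

\begin{proof}
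The squared norm of $H^k(M)$ is equivalent to $\sum_j(1+\lambda_j)^k|(u,\phi_j)|^2$, so $U$ is an isomorphism of the spaces $H^k$ for every $k\ge0$. The identities involving $\Delta_g$, gradients and traces hold for finite sums of eigenfunctions and extend by continuity. The function $U1$ is harmonic, hence constant, and it equals $1$ on $\Sigma$.
\end{proof}

To prove either theorem it suffices to find an isometry $F:\wt M\to M$ with $Uu=u\circ F$ for $u\in C^\infty(M)$. Indeed, \eqref{form} then forces $F|_\Sigma=\mathrm{id}$.

\subsection{Neighborhoods of subsets of $\Sigma$}
We use Tataru's theorem \cite{Tat} in the following form; see \cite[Theorem 3.16]{KKL}.

\begin{thm}\label{tataru}
Let $N$ be a compact Riemannian manifold with smooth boundary, and let $\Gamma\subset\p N$ be open. Let $w$ be a smooth solution of $(\p_t^2-\Delta)w=0$ on $N\times\R$ with $w=\p_\nu w=0$ on $\Gamma\times(-\tau,\tau)$. Then $w(x,t)=0$ whenever $d_N(x,\Gamma)+|t|<\tau$.
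\end{thm}

We treat two cases at once:
\begin{itemize}
\item[(a)] $X=M$ and $A=-\Delta_g$. This case is used for Theorem \ref{thm1}.
\item[(b)] $X=M_+\sqcup M_-$ is the manifold $M$ cut along $\Sigma$, and $A$ is $-\Delta_g$ with the Dirichlet condition. This case is used for Theorem \ref{thm2}.
\end{itemize}
We make the same choice on $\wt M$. In both cases $L^2(X)=L^2(M)$, and the elements of $\mathcal D=\bigcap_kD(A^k)$ are smooth on $X$. Let $d$ be the Riemannian distance of $X$, equal to $\infty$ between different components. In case (b), a subset of $\Sigma$ stands for the union of its two copies in $\p X$. For non-empty open $\Gamma\subset\Sigma$ and $\tau>0$ put
\[
X(\Gamma,\tau)=\{x\in X: d(x,\Gamma)<\tau\},\qquad \chi_{\Gamma,\tau}=\chi_{X(\Gamma,\tau)}.
\]
Recall that waves have finite speed, see \cite[Chapter 2]{KKL}: if $u\in L^2(X)$ vanishes on $X(\Gamma,\tau)$, then $\cos(t\sqrt A)u$ vanishes on $X(\Gamma,\tau-|t|)$.

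\begin{lem}\label{local}
Assume that $UA=\wt AU$. Assume also that, for all $u\in\mathcal D$ and all open $\Gamma\subset\Sigma$, the Cauchy data of $u$ vanish on $\Gamma$ if and only if those of $Uu$ do. Then, for all $\Gamma$ and $\tau$,
\begin{equation}\label{cutoff}
U(\chi_{\Gamma,\tau}u)=\wt\chi_{\Gamma,\tau}\,Uu,\qquad u\in L^2(M).
\end{equation}
\end{lem}

\begin{proof}
First, a smooth wave $w$ on $X\times\R$ with zero Cauchy data on $\Gamma\times(-\tau,\tau)$ satisfies
\begin{equation}\label{ucp}
w(\cdot,0)=0\quad\text{on }X(\Gamma,\tau).
\end{equation}
In case (b) this is Theorem \ref{tataru}. In case (a), let $B$ be a ball of small radius $\e$ centered at $y\in\Gamma$. Theorem \ref{tataru} on $M_+$ and on $M_-$ gives $w=0$ on $B\times(-\tau+\e,\tau-\e)$. Applied next on $M\setminus B$, it gives $w(x,0)=0$ when $d(x,y)-\e<\tau-\e$. This proves \eqref{ucp}.

For $u\in L^2(X)$ and $\eta\in C_0^\infty(\R)$ set
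\[
u_\eta=\int_\R\eta(s)\cos(s\sqrt A)u\,ds .
\]
Since the Fourier transform of $\eta$ decays rapidly, $u_\eta\in\mathcal D$. We claim that $u=0$ on $X(\Gamma,\tau)$ if and only if
\begin{equation}\label{test}
u_\eta\text{ has zero Cauchy data on }\Gamma\text{ for every }\eta\in C_0^\infty(-\tau,\tau).
\end{equation}
If $u=0$ on $X(\Gamma,\tau)$, then these $u_\eta$ vanish near $\Gamma$ by finite speed. Conversely, assume \eqref{test} and take $\eta\in C_0^\infty(-\e,\e)$. Then $w(t)=u_{\eta(\cdot-t)}$ is a smooth wave with zero Cauchy data on $\Gamma\times(-\tau+\e,\tau-\e)$. By \eqref{ucp}, $u_\eta=0$ on $X(\Gamma,\tau-\e)$. Letting $\eta$ run through an approximate identity, we obtain $u=0$ on $X(\Gamma,\tau)$.

As $U(u_\eta)=(Uu)_\eta$, condition \eqref{test} holds for $u$ exactly when it holds for $Uu$. Thus $U$ maps the functions vanishing on $X(\Gamma,\tau)$ onto those vanishing on $\wt X(\Gamma,\tau)$. Being unitary, it intertwines the orthogonal projections onto these subspaces, which gives \eqref{cutoff}.
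\end{proof}

\subsection{From the operator to an isometry}

\begin{lem}\label{criterion}
Assume that \eqref{cutoff} holds, in case (a) or (b), and that $U\chi_S=\chi_{\wt S}$. Then there is an isometry $F:\wt M\to M$ such that $Uu=u\circ F$ for $u\in C^\infty(M)$.
\end{lem}

\begin{proof}
Let
\[
e_\Gamma=e^{-d(\cdot,\Gamma)}=\int_0^\infty\chi_{\Gamma,\tau}\,e^{-\tau}d\tau .
\]
By \eqref{cutoff}, $U(e_\Gamma u)=\wt e_\Gamma Uu$. Apply this repeatedly, starting from $u=1$ or $u=\chi_S$. Since $\chi_S^2=\chi_S$, we get, for every polynomial $p$,
\[
U\,p(\chi_S,e_{\Gamma_1},\dots,e_{\Gamma_k})=p(\chi_{\wt S},\wt e_{\Gamma_1},\dots,\wt e_{\Gamma_k}).
\]
Hence, on the unital algebra $\mathcal A$ generated by $\chi_S$ and the $e_\Gamma$, the operator $U$ is multiplicative and takes bounded values.

We regard the generators as real continuous functions on the compact space $M_+\sqcup M_-$, and check that they separate its points. The function $\chi_S$ separates the two sides. Let $x,x'$ lie on the same side, with $e_\Gamma(x)=e_\Gamma(x')$ for all $\Gamma$. Shrinking $\Gamma$, we get $d(x,y)=d(x',y)$ for all $y\in\Sigma$. So $x$ and $x'$ have a common nearest point $y\in\Sigma$, at the same finite distance $r$. A shortest path to $\Sigma$ is a geodesic which stays on one side and meets $\Sigma$ orthogonally. Thus $x$ and $x'$ both lie at time $r$ on the normal geodesic from $y$ into their side, and $x=x'$.

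By the Stone--Weierstrass theorem, $\mathcal A$ is dense in $L^2(M)$. Let $u,v\in C^\infty(M)$. In the identity $U(ab)=Ua\,Ub$, $a,b\in\mathcal A$, let first $b\to v$ and then $a\to u$ in $L^2$. Both limits are legitimate because $a,Ua,v,Uv$ are bounded. We obtain $U(uv)=Uu\,Uv$, so $U:C^\infty(M)\to C^\infty(\wt M)$ is an isomorphism of algebras.

The rest is classical. For $x\in\wt M$, the set $I=\{u\in C^\infty(M):Uu(x)=0\}$ is a proper ideal. Its elements have a common zero $F(x)$, since otherwise, by compactness, $I$ would contain an invertible sum $\sum|u_i|^2$. As $u-Uu(x)\in I$ for every $u$, we get $Uu=u\circ F$. The map $F$ is smooth because all the functions $u\circ F$ are, and the same argument for $U^{-1}$ provides a smooth inverse. Finally, $\Delta_{\wt g}(u\circ F)=(\Delta_gu)\circ F$, and comparison of principal symbols gives $F^*g=\wt g$.
\end{proof}

\section{The problem with Cauchy spectral data. Theorem \ref{thm1}}\label{sec_cauchy}

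Assume that the Cauchy spectral data coincide, and take $X=M$. The hypotheses of Lemma \ref{local} hold by Lemma \ref{basic}, so we have \eqref{cutoff}.

\begin{lem}\label{side}
We have $U\chi_S=\chi_{\wt S}$.
\end{lem}

\begin{proof}
Let $\rho_\e=(2\e)^{-1}\chi_{\Sigma,\e}$. Taking $u=1$ in \eqref{cutoff} gives $U\rho_\e=\wt\rho_\e$. Using normal coordinates near $\Sigma$, we find for $v\in C^\infty(M)$ that
\[
\int_\Sigma v\,dS_g=\lim_{\e\to0}(v,\rho_\e)=\lim_{\e\to0}(Uv,\wt\rho_\e)=\int_\Sigma v\,dS_{\wt g}.
\]
Hence $dS_g=dS_{\wt g}$. Let $|\Sigma|$ be the total mass of this measure. By Green's formula,
\[
\lambda_j(\phi_j,\chi_S)=\int_\Sigma\p_\nu\phi_j\,dS_g=\int_\Sigma\p_\nu\wt\phi_j\,dS_{\wt g}=\lambda_j(\wt\phi_j,\chi_{\wt S}).
\]
So $U\chi_S$ and $\chi_{\wt S}$ have the same Fourier coefficients for $\lambda_j\ne0$, that is, $U\chi_S=\chi_{\wt S}+c$ with a constant $c$. Therefore
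\[
(\chi_S,\rho_\e)=(\chi_{\wt S},\wt\rho_\e)+c\,(1,\wt\rho_\e).
\]
Asymptotically, half of a thin collar of $\Sigma$ lies on each side. Letting $\e\to0$ we get $\frac12|\Sigma|=\frac12|\Sigma|+c|\Sigma|$, so $c=0$.
\end{proof}

Theorem \ref{thm1} now follows from Lemma \ref{criterion}.

\section{The problem with Dirichlet spectral data. Theorem \ref{thm2}}\label{sec_dirichlet}

\subsection{Finding a subdomain}
For $\Sigma'=\Sigma_1$ or $\Sigma'=\Sigma$, let $A_{\Sigma'}$ be the Dirichlet Laplacian of $M$ cut along $\Sigma'$. It is the self-adjoint operator in $L^2(M)$ defined by the form $(\nabla u,\nabla v)$ on $\{u\in H^1(M):u|_{\Sigma'}=0\}$. By \eqref{form}, $U$ carries this form and its domain to their counterparts on $\wt M$. Hence
\begin{equation}\label{cut}
UA_{\Sigma_1}=\wt A_{\Sigma_1}U,\qquad UA_\Sigma=\wt A_\Sigma U.
\end{equation}

\begin{lem}\label{subdomain}
If \eqref{disjoint} holds, then $L^2(S_1)$ is the closed span of the common eigenfunctions of $A_{\Sigma_1}$ and $A_\Sigma$.
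\end{lem}

\begin{proof}
The Dirichlet eigenfunctions of $S_1$ are common eigenfunctions, and they span $L^2(S_1)$. Conversely, let $u$ be a common eigenfunction. Its eigenvalue for both operators is $\mu=\|\nabla u\|^2/\|u\|^2$. Suppose that $u\not\equiv0$ on a component $\Omega$ of $M\setminus\overline{S_1}$. Then $\mu\in\sigma(M\setminus S_1)$, so $\mu\notin\sigma(M\setminus S)$, and $u=0$ on $M\setminus\overline S$. This open set meets $\Omega$, because $\p\Omega$ is a non-empty subset of $\Sigma_1$ and so lies away from $\overline{S_2}$. But a solution of $-\Delta_gu=\mu u$ on the connected set $\Omega$ which vanishes on an open subset vanishes identically \cite{Aro}. This is a contradiction.
\end{proof}

Applying Lemma \ref{subdomain} on both manifolds and using \eqref{cut}, we see that $UL^2(S_1)=L^2(\wt S_1)$. Since $U$ is unitary, this means that
\begin{equation}\label{split}
U(\chi_{S_1}u)=\chi_{\wt S_1}Uu,\qquad u\in L^2(M).
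\end{equation}

\subsection{Normal derivatives. Proof of Theorem \ref{thm2}}
We use Section \ref{sec_aux} with $S_1,\Sigma_1$ in place of $S,\Sigma$, in case (b). Thus $M_-=\overline{S_1}$, $M_+=M\setminus S_1$ and $A=A_{\Sigma_1}$. Let $u\in\mathcal D$ and $u_\pm=\chi_{M_\pm}u$. Then $u_\pm\in\mathcal D\subset H^1(M)$, and Green's formula on $M_\pm$ reads
\[
\pm\int_{\Sigma_1}\p_\nu u_\pm\,\overline v\,dS_g=(\nabla u_\pm,\nabla v)-(Au_\pm,v),\qquad v\in C^\infty(M).
\]
By \eqref{form}, \eqref{cut} and \eqref{split}, neither the right-hand side nor $v|_{\Sigma_1}$ changes when $u,v$ are replaced by $Uu,Uv$. Consequently,
\[
\p_\nu u_\pm\,dS_g=\p_\nu(Uu)_\pm\,dS_{\wt g}\quad\text{on }\Sigma_1 .
\]
Both surface measures are smooth and positive, so these normal derivatives have the same zeros. Also, $u$ and $Uu$ vanish on $\Sigma_1$. Hence Lemma \ref{local} applies and gives \eqref{cutoff}. Taking $u=1$ in \eqref{split} gives $U\chi_{S_1}=\chi_{\wt S_1}$, and Lemma \ref{criterion} proves Theorem \ref{thm2}.

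\section{Remarks on the spectral condition and an open problem}\label{sec_remarks}

\begin{rem}\label{onesided}
Suppose that the five spectra listed after Theorem \ref{thm2} are pairwise disjoint for $M$. Then \eqref{split}, and with it the theorem, holds without any spectral condition on $\wt M$.

Indeed, \eqref{cut} and Lemma \ref{subdomain} on $M$ give $U^{-1}L^2(\wt S_1)\subset L^2(S_1)$. Exchanging the indices gives $U^{-1}L^2(\wt S_2)\subset L^2(S_2)$, and hence $\sigma(\wt S_2)\subset\sigma(S_2)$.

Next, every component $\Omega$ of $\wt M\setminus\overline{\wt S_1}$ meets $\wt S_2$. Otherwise the Dirichlet eigenfunctions of $\Omega$ would be common eigenfunctions too, so that $U^{-1}L^2(\wt S_1\cup\Omega)\subset L^2(S_1)$. Then $U^{-1}$ would send a smooth bump function centered at a point of $\p\Omega$ to a smooth function which vanishes outside $S_1$ but not on $\Sigma_1$. This is impossible.

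Now let $\psi$ be a Dirichlet eigenfunction of $S_1$. Then $U\psi$ is a common eigenfunction whose eigenvalue is not in $\sigma(\wt S_2)$. So it vanishes on $\wt S_2$ and, by unique continuation, everywhere outside $\wt S_1$. Thus $UL^2(S_1)=L^2(\wt S_1)$.
\end{rem}

\begin{rem}
It is asked in \cite{KrKL} whether the Dirichlet spectral data determine $(M,g)$ with no spectral condition, and in particular for connected $\Sigma$. We do not settle this. The stronger conclusion $\wt\phi_j=\phi_j\circ F$ fails in that generality. Take the round sphere, with $\Sigma$ the equator and a basis of eigenfunctions that are even or odd under the reflection in $\Sigma$. Changing the sign of one odd eigenfunction preserves the Dirichlet spectral data, but is not induced by an isometry fixing $\Sigma$.
\end{rem}

\end{document}
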